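\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Linf}{\mathcal L_\infty}
\newcommand{\dist}{\operatorname{dist}}

\title[Subpolynomial growth of mean-L-stable operators]{Subpolynomial Power Growth of Mean-L-stable Operators on $C(K)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every mean-L-stable operator $T$ on a $C(K)$-space, or more generally on an $\Linf$-space, satisfies $\|T^n\|=O(\exp(9\sqrt{\log n\log\log n}))$. No positivity is assumed, and the estimate previously available on these spaces was $O(n)$. We also construct an absolutely Ces\`aro bounded operator on $c_0$ with $\|T^n\|\ge\exp(c\sqrt{\log n/\log\log n})$ for all large $n$. The maximal growth on $c_0$, $C[0,1]$ and $L^\infty[0,1]$ is therefore $\exp((\log n)^{1/2+o(1)})$.

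On a general Banach space $X$ we obtain the sharp bound $O(n^{1-1/q})$ when $X^*$ has cotype $q$. When $X$ has finite cotype, the estimates of Li and Li in terms of type and lattice convexity improve by a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

An operator whose orbits are bounded on average may have unbounded powers, and the possible rate of growth depends on the underlying space. For absolutely Ces\`aro bounded operators this dependence was studied in \cite{BBMP20,CCEL20,C20,AAC26,A26}. Li and Li \cite{LL26} considered the weaker condition of mean-L-stability, which goes back to Fomin \cite{F51}. We continue their study, mainly on spaces with a supremum norm.

All operators below are bounded and linear. An operator $T$ on a Banach space $X$ is \emph{$s$-absolutely Ces\`aro bounded} if there is $C>0$ with
\[
 \frac1N\sum_{n=0}^{N-1}\|T^nx\|^s\le C\|x\|^s,\quad\forall x\in X,\ N\ge1.
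\]
The prefix is omitted when $s=1$. The operator is \emph{mean-L-stable} if for each $\varepsilon>0$ there is $\delta>0$ such that the set $\{n:\|T^nx\|\ge\varepsilon\}$ has upper density less than $\varepsilon$ whenever $\|x\|<\delta$. By \cite[Proposition~2.5]{LL26}, this holds if and only if
\[
 \Phi_T(R)=\sup_{\|x\|\le1}\sup_{N\ge1}\frac1N\#\{1\le n\le N:\|T^nx\|>R\}
\]
tends to zero as $R\to\infty$. In particular, absolutely Ces\`aro bounded operators are mean-L-stable.

The growth theorem of Li and Li \cite[Theorem~1.3]{LL26} states that a mean-L-stable operator satisfies $\|T^n\|=O(n^{1/p})$ if $X$ has type $p$, or if $X$ is a $p$-convex Banach lattice and $T$ is positive. The exponent drops to $1/p-c_T$, with $c_T>0$, on Hilbert spaces ($p=2$) and for positive operators on abstract $L^p$-spaces. For absolutely Ces\`aro bounded operators on spaces of type $p>1$, Arnold \cite[Theorem~5.2]{A26} has since obtained $O(n^{1/p-c_T})$, improving a logarithmic gain due to Cuny \cite{C20}.

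These results say little about $c_0$, $C(K)$ or $L^\infty$, which have only the trivial type. Positive mean-L-stable operators on such spaces are power bounded \cite[Theorem~1.2]{LL26}. Without positivity, the best estimates we know of are those valid on all Banach spaces: $O(n)$ under mean-L-stability, and $O(n^{1-c_T})$ under absolute Ces\`aro boundedness \cite[Proposition~3.1]{CCEL20}. Our main result shows that the growth is in fact slower than every power of $n$.

\begin{theorem}\label{thm:main}
Let $T$ be a mean-L-stable operator on an $\Linf$-space, for instance on $c_0$, $C(K)$ or $L^\infty(\mu)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
 \|T^n\|=O\bigl(\exp\bigl(9\sqrt{\log n\,\log\log n}\bigr)\bigr).
\]
\item If $T$ is absolutely Ces\`aro bounded, then there is $C_T>0$ such that
\[
 \|T^n\|=O\bigl(\exp\bigl(C_T\sqrt{\log n}\bigr)\bigr).
\]
\end{enumerate}
\end{theorem}

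The power $1/2$ of $\log n$ cannot be lowered, even under much stronger assumptions on the orbits.

\begin{theorem}\label{thm:example}
On each of the spaces $c_0$, $\ell^\infty$, $C[0,1]$ and $L^\infty[0,1]$ there is an operator $T$ which is $s$-absolutely Ces\`aro bounded for every $1\le s<\infty$ and satisfies, for some $c>0$ and all large $n$,
\[
 \|T^n\|\ge\exp\Bigl(c\sqrt{\log n/\log\log n}\Bigr).
\]
\end{theorem}

\begin{remark}
On these four spaces the maximal growth is thus $\exp((\log n)^{1/2+o(1)})$. We do not determine the lower-order term. The upper and lower bounds for $\log\|T^n\|$ differ by a factor $\log\log n$ for mean-L-stable operators, and by a factor $\sqrt{\log\log n}$ for absolutely Ces\`aro bounded ones.
\end{remark}

Our remaining results sharpen the estimates of Li and Li on other spaces.

\begin{theorem}\label{thm:cotype}
Let $T$ be a mean-L-stable operator on a Banach space $X$.
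\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X^*$ has cotype $q<\infty$, then $\|T^n\|=O(n^{1-1/q})$.
\item If $X$ has type $p\in[1,2]$ and finite cotype, then $\|T^n\|=O(n^{1/p-c_T})$ for some $c_T>0$.
\item If $T$ is positive and $X$ is a Banach lattice which is $p$-convex and $q$-concave, where $1\le p\le q<\infty$, then $\|T^n\|=O(n^{1/p-c_T})$ for some $c_T>0$.
\end{enumerate}
\end{theorem}

Let $1<p\le2$, and let $p'$ be the conjugate exponent. The dual of a space of type $p$ has cotype $p'$, and so does the dual of a $p$-convex lattice. Hence (i) contains the type estimate of \cite{LL26}, and it removes positivity from their bound $O(n^{1/p})$ on lattices in this range. It is sharp: \cite[Theorem~1.4]{LL26} provides a mean-L-stable operator $T_p$ with $\|T_p^n\|\asymp n^{1/p}$ on the $p$-convex lattice $X_p=(\bigoplus_j\ell^p_{2^j})_{c_0}$. Parts (ii) and (iii) adapt the argument of \cite[Section~5]{A26} to mean-L-stable operators and to lattices. For absolutely Ces\`aro bounded operators, (ii) is contained in \cite{A26,CCEL20}, and the $L^p$ case of (iii) is in \cite{AAC26}. Together, (i) and (ii) show that growth close to linear is possible only when neither $X$ nor $X^*$ has finite cotype.

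To summarize, let $\gamma(X)$ be the infimum of all $\gamma>0$ such that $\|T^n\|=O(n^\gamma)$ for every mean-L-stable operator $T$ on $X$.

\begin{corollary}\label{cor:scale}
\textup{(i)} We have $\gamma(L^p[0,1])=1/\min\{p,2\}$ for $1\le p<\infty$, whereas $\gamma(L^\infty[0,1])=0$.

\textup{(ii)} Every mean-L-stable operator on a $C^*$-algebra satisfies $\|T^n\|=O(\sqrt n)$. This order is attained on the algebra of compact operators on $\ell^2$, whereas $\gamma(X)=0$ for every commutative $C^*$-algebra $X$.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two parts. An induction over time scales first shows that, up to a controlled error, $T^nx$ is a fixed linear function of the earlier part of the orbit, and that this function sees the orbit only through one space $L^1(\nu)$. Grothendieck's theorem then shows that this feedback is significant at only a few frequencies on each scale. At all other frequencies it can be absorbed.

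Section~\ref{sec:prelim} collects the background and proves a weak type estimate for orbits. Theorem~\ref{thm:main} is proved in Section~\ref{sec:growth}, and the operator of Theorem~\ref{thm:example} is constructed in Section~\ref{sec:trees}. Section~\ref{sec:cotype} contains the proofs of Theorem~\ref{thm:cotype} and Corollary~\ref{cor:scale}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Banach spaces and Banach lattices}
Scalars may be real or complex. We write $B_X$ for the closed unit ball of $X$, $(\varepsilon_i)$ for independent Rademacher signs, and $e(t)=\exp(2\pi it)$. Intervals of times consist of integers.

The space $X$ has \emph{type} $p$ if $\E\|\sum\varepsilon_ix_i\|\le C(\sum\|x_i\|^p)^{1/p}$ for all finite families, and \emph{cotype} $q$ if $(\sum\|x_i\|^q)^{1/q}\le C_q\E\|\sum\varepsilon_ix_i\|$. A Banach lattice is \emph{$p$-convex} if $\|(\sum|x_i|^p)^{1/p}\|\le C(\sum\|x_i\|^p)^{1/p}$, and \emph{$q$-concave} if the reverse inequality holds with exponent $q$, up to a constant. We use Kahane's inequality, which says that all moments of the norm of a Rademacher sum are equivalent, and the contraction principle. See \cite{DJT95,LT79} for these notions.

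The only property of $\Linf$-spaces that we need is that their biduals are injective \cite{LR69}. Thus $X^{**}$ is isometric to a complemented subspace of some $\ell^\infty(\Gamma)$. We identify $\ell^\infty(\Gamma)$ with $C(\Omega)$, where $\Omega=\beta\Gamma$.

We use Grothendieck's theorem in the following form; see \cite[Section~2]{P12}. If $V$ is a bounded bilinear form on $C(\Omega_1)\times C(\Omega_2)$, then there are probability measures $\mu_1,\mu_2$ such that
\begin{equation}\label{eq:GT}
 |V(x,y)|\le2\|V\|\,\|x\|_{L^2(\mu_1)}\|y\|_{L^2(\mu_2)}.
\end{equation}

The next lemma is an exhaustion argument in the spirit of Rosenthal's work on disjoint families of measures \cite{R70}.

\begin{lemma}\label{lem:exhaustion}
Let $(p_j)$ be a finite family of seminorms on $C(\Omega)$ such that $\sum_jp_j(x)\le s\|x\|$ for all $x$, and let $\tau>0$. There is a probability measure $\nu$ on $\Omega$ such that all but at most $s/\tau$ of the seminorms satisfy
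\[
 p_j(x)\le\tau\|x\|+s\|x\|_{L^1(\nu)},\quad\forall x\in C(\Omega).
\]
\end{lemma}

\begin{proof}
Put $\mu_0=0$. For as long as possible, choose a new index $j_i$ and a measure $\phi_i$, dominated as a functional by $p_{j_i}$, such that $\mu_i=\mu_{i-1}\vee|\phi_i|$ satisfies $\|\mu_i\|>\|\mu_{i-1}\|+\tau$. Suppose that the process stops after $r$ steps. For scalars $g_i$ we have $\max_i|g_i|\le\E|\sum_i\varepsilon_ig_i|$. Applying this to the densities of the $\phi_i$ with respect to a common measure gives
\[
 r\tau\le\|\mu_r\|\le\E\Bigl\|\sum_{i=1}^r\varepsilon_i\phi_i\Bigr\|\le s.
\]
If $j$ was not chosen and $\phi$ is dominated by $p_j$, then $\|(|\phi|-\mu_r)_+\|\le\tau$. Hence $|\phi(x)|\le\tau\|x\|+\int|x|\,d\mu_r$. Take the supremum over $\phi$, and choose a probability measure $\nu$ with $\mu_r\le s\nu$.
\end{proof}

\subsection{Mean-L-stability}
For a mean-L-stable operator $T$, we fix once and for all $K\ge1$ with $\Phi_T(K)\le1/20$, and we put $C_0=4K^2$. The following estimate uses the random translates of Stein's maximal principle \cite{S61}. For absolutely Ces\`aro bounded operators on spaces of nontrivial type, a stronger weak type inequality is proved in \cite[Theorem~4.1]{A26}.

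\begin{proposition}\label{prop:weak}
If $T$ is mean-L-stable, then $\Phi_T(R)\le C_0/R$ for every $R>0$. Consequently, for all $x\in X$ and $M\ge1$,
\begin{align}
 \sum_{n=0}^{M-1}\|T^nx\|&\le2C_0(1+\log M)M\|x\|,\label{eq:log}\\
 \sum_{n=1}^{M}\|T^nx\|^{1/2}&\le2C_0^{1/2}M\|x\|^{1/2}.\label{eq:half}
\end{align}
\end{proposition}

\begin{proof}
Fix $x\in B_X$ and $M\ge1$, and put
\[
 E=\{M\le n<2M:\|T^nx\|>R\},\qquad G=\{0\le t<M:\|T^tx\|\le K\}.
\]
Then $\#G\ge M/2$. Assume that $E\ne\emptyset$, and let $m=\lceil M/\#E\rceil\le2M/\#E$. Choose $t_1,\dots,t_m$ independently and uniformly in $G$, and put $y=\sum_i\varepsilon_iT^{t_i}x$. Thus $\|y\|\le mK$.

For $1\le n<2M$, let $\pi_n=\Prob(n+t_1\in E)$. Then $\sum_n\pi_n=\#E$ and $m\pi_n\le4$. If $n+t_i\in E$ for some $i$, then at least one of the two values of $\varepsilon_i$ gives $\|T^ny\|>R$, whatever the other signs are. Therefore
\[
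 \Prob(\|T^ny\|>R)\ge\tfrac12(1-e^{-m\pi_n})\ge m\pi_n/10.
\]
These probabilities add up to at least $M/10$. So for some realization of $y$, more than $(2M-1)/20$ of the times $1\le n<2M$ satisfy $\|T^ny\|>R$. The choice of $K$ forces $R<mK^2$, and hence $\#E\le2K^2M/R$. Summing over $M=2^i\le N$ gives $\Phi_T(R)\le C_0/R$.

It follows that the $k$th largest of $\|Tx\|,\dots,\|T^Mx\|$ is at most $C_0M\|x\|/k$. This yields \eqref{eq:log} and \eqref{eq:half}.
\end{proof}

\section{Power growth on \texorpdfstring{$\Linf$}{L-infinity}-spaces}\label{sec:growth}

We deduce Theorem~\ref{thm:main} from the following quantitative statement.

\begin{theorem}\label{thm:quantitative}
Let $S$ be an operator on the complex space $X=\ell^\infty(\Gamma)=C(\Omega)$. Let $\kappa\ge1$ and $N\ge2$, and suppose that
\begin{equation}\label{eq:H}
 \sum_{t=0}^{M-1}\|S^tx\|\le\kappa\min\{M,N\}\|x\|,\quad\forall x\in X,\ M\ge1.
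\end{equation}
Then, with an absolute constant $C$,
\[
 \sup_{n\ge0}\|S^n\|\le C\kappa^9\log N\,\exp\bigl(8\sqrt{\log N\log(32\kappa)}\bigr).
\]
\end{theorem}

Until this theorem is proved, we assume \eqref{eq:H} and put
\[
 \Delta=8\kappa\exp\bigl(2\sqrt{\log N\log(32\kappa)}\bigr).
\]
We begin with a renewal equation for the powers of $S$.

\begin{proposition}\label{prop:renewal}
There are a probability measure $\nu$ on $\Omega$, operators $B_u$ on $X$ and numbers $\beta_u\ge0$, indexed by $u\ge0$ and zero for all large $u$, such that
\[
 \|B_ux\|\le\beta_u\|x\|_{L^1(\nu)},\qquad\sum_u\beta_u\le\Delta,
\]
and such that the operators
\begin{equation}\label{eq:renewal}
 E_n=S^n-\sum_{u=0}^nB_uS^{n-u}
\end{equation}
satisfy $\|E_n\|\le\Delta$ for every $n\ge0$.
\end{proposition}

\begin{proof}
Put $L=\lceil\exp\sqrt{\log N\log(32\kappa)}\rceil\ge2$ and $\alpha_k=(32\kappa)^k$. By induction on $k$ we construct operators $B^k_u$, vanishing for $u\ge L^k$. If $E^k_n$ is defined from them by \eqref{eq:renewal}, they will have the following properties.
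\begin{enumerate}[label=(\alph*)]
\item For $n\ge L^k$ and $x\in X$,
\[
 \|E^k_nx\|\le\frac{4\alpha_k}{L^k}\sum_{n-L^k<t\le n}\|S^tx\|.
\]
\item For $n<L^k$, we have $\|E^k_n\|\le4\kappa L\alpha_k$.
\item There are a probability measure $\nu_k$ and numbers $\beta^k_u$ such that $\|B^k_ux\|\le\beta^k_u\|x\|_{L^1(\nu_k)}$ and $\sum_u\beta^k_u\le L\alpha_k$.
\end{enumerate}
For $k=0$, take all the operators to be zero. Observe that, by (a) and \eqref{eq:H}, the bound in (b) extends to all $n<L^{k+1}$.

Assume that step $k$ is complete, and write $M=L^k$. The seminorms
\[
 p_j(x)=\frac1M\sum_{t=(j-1)M}^{(j+1)M-1}\|S^tx\|,\qquad1\le j<L,
\]
have sum at most $2\kappa L\|x\|$. Lemma~\ref{lem:exhaustion} with $\tau=8\kappa$ gives a probability measure $\nu'$ and at least $L-1-L/4\ge L/4$ indices $j$ for which
\[
 p_j(x)\le8\kappa\|x\|+2\kappa L\|x\|_{L^1(\nu')},\quad\forall x\in X.
\]
Let $G\subset[M,LM)$ be the union of the corresponding intervals $[jM,(j+1)M)$. Then $\#G\ge LM/4$, and (a) gives
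\[
 \|E^k_tx\|\le\alpha_{k+1}\|x\|+8\kappa L\alpha_k\|x\|_{L^1(\nu')},\quad\forall t\in G.
\]
By the Hahn--Banach theorem, a functional dominated by a sum of two seminorms is a sum of two functionals, each dominated by one of them. Applying this to every coordinate of $\ell^\infty(\Gamma)$, we write, for $t\in G$,
\[
 E^k_t=A_t+B'_t,\qquad\|A_t\|\le\alpha_{k+1},\qquad\|B'_tx\|\le8\kappa L\alpha_k\|x\|_{L^1(\nu')}.
\]

Define $B^{k+1}_u=B'_u/\#G$ for $u\in G$, and $B^{k+1}_u=B^k_u$ otherwise. Property (c) holds with $\nu_{k+1}=(\nu_k+\nu')/2$, because $2L\alpha_k+16\kappa L\alpha_k\le L\alpha_{k+1}$. Since $B^k_u=0$ for $u\ge M$, we have $E^k_n=E^k_tS^{n-t}$ whenever $M\le t\le n$. Hence
\begin{align*}
 E^{k+1}_n&=E^k_n-\frac1{\#G}\sum_{t\in G,\,t\le n}B'_tS^{n-t}\\
 &=\frac1{\#G}\sum_{t\in G,\,t\le n}A_tS^{n-t}+\frac{\#\{t\in G:t>n\}}{\#G}\,E^k_n.
\end{align*}
For $n\ge LM$ the last term vanishes, and (a) follows. For $n<LM$ we obtain
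\[
 \|E^{k+1}_n\|\le4\kappa\alpha_{k+1}+4\kappa L\alpha_k\le4\kappa L\alpha_{k+1},
\]
which is (b). This completes the induction.

Finally, take $k$ with $L^k\le N<L^{k+1}$. By (a), (b) and \eqref{eq:H}, we have $\|E^k_n\|\le4\kappa L\alpha_k$ for every $n\ge0$. Both $L/2$ and $\alpha_k$ are at most $\exp\sqrt{\log N\log(32\kappa)}$, so $4\kappa L\alpha_k\le\Delta$.
\end{proof}

We next show that scalar orbits are bounded in the square mean.

\begin{lemma}\label{lem:square}
For $x\in B_X$, $f\in B_{X^*}$ and $M\ge1$,
\[
 \sum_{n=0}^{M-1}|f(S^nx)|^2\le256\kappa^4M.
\]
\end{lemma}

\begin{proof}
Put $\sigma_n=f(S^nx)$ and $\Sigma=\sum_{n=M}^{2M-1}|\sigma_n|^2$. The form $V(y,\xi)=\sum_{j<2M}\xi_jf(S^jy)$ on $X\times\ell^\infty_{2M}$ has norm at most $2\kappa M$. By \eqref{eq:GT}, there is a probability vector $(w_j)$ such that
\[
 |V(y,\xi)|^2\le16\kappa^2M^2\|y\|^2\sum_{j<2M}w_j|\xi_j|^2.
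\]
At least $M/2$ of the times $0\le t<M$ satisfy $\|S^tx\|\le2\kappa$. For such a $t$, take $y=S^tx$, and put $\xi_j=\overline{\sigma_{j+t}}$ if $M\le j+t<2M$ and $\xi_j=0$ otherwise. This gives
\[
 \Sigma^2\le64\kappa^4M^2\sum_{n=M}^{2M-1}w_{n-t}|\sigma_n|^2.
\]
Summing over these $t$, we get $\Sigma\le128\kappa^4M$. A dyadic decomposition finishes the proof.
\end{proof}

Fix $\nu$, $B_u$ and $\beta_u$ as in Proposition~\ref{prop:renewal}, and let $H=L^2(\nu)$. Each $B_u$ extends by density to an operator $L^1(\nu)\to X$ of norm at most $\beta_u$. For $j\ge1$, write $M=2^j$ and $\rho=1-1/M$. For $a\in\Z/M\Z$, define
\[
 z_{j,a}=\rho\,e(-a/M),\qquad W_{j,a}=\frac1M\sum_{r\ge0}z_{j,a}^rS^r.
\]
Summation by parts shows that nonnegative numbers with $\sum_{r<n}s_r\le An$ for all $n$ satisfy $\sum_r\rho^rs_r\le AM$. In particular, $\|W_{j,a}\|\le\kappa$. Using the natural map $X\to H$, we regard $W_{j,a}B_u$ as an operator on $H$, and we put
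\[
 \lambda_{j,a}=\sum_u\|W_{j,a}B_u\|_{H\to H}.
\]

\begin{lemma}\label{lem:few}
For every $j\ge1$, we have $\sum_a\lambda_{j,a}^2\le512\kappa^4\Delta^2$.
\end{lemma}

\begin{proof}
Let $x\in B_X$, $f\in B_{X^*}$ and $\sigma_r=f(S^rx)$. We use Parseval's identity on $\Z/M\Z$, the Cauchy--Schwarz inequality with $\sum_{i\ge0}\rho^{iM}\le2$, and Lemma~\ref{lem:square}. They give
\[
 \sum_a|f(W_{j,a}x)|^2=\frac1M\sum_{r<M}\Bigl|\sum_{i\ge0}\rho^{r+iM}\sigma_{r+iM}\Bigr|^2
 \le\frac2M\sum_{r\ge0}\rho^r|\sigma_r|^2\le512\kappa^4.
\]
Fix $u$ and $\omega\in\Omega$. It follows that $y\mapsto((W_{j,a}B_uy)(\omega))_a$ maps $L^1(\nu)$ into $\ell^2_M$ with norm at most $\sqrt{512}\,\kappa^2\beta_u$. Its coordinates are therefore given by functions $g_{a,\omega}\in L^\infty(\nu)$ with $\sum_a|g_{a,\omega}|^2\le512\kappa^4\beta_u^2$ almost everywhere.

The function $\omega\mapsto\|g_{a,\omega}\|_H=\sup_{y\in B_H}|(W_{j,a}B_uy)(\omega)|$ is lower semicontinuous, hence Borel. Thus
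\[
 \sum_a\|W_{j,a}B_u\|_{H\to H}^2\le\int\sum_a\|g_{a,\omega}\|_H^2\,d\nu(\omega)\le512\kappa^4\beta_u^2.
\]
The lemma follows by Minkowski's inequality.
\end{proof}

We now localize in frequency, as in the usual proof of Wiener's lemma. For a function $\varphi$ on $\mathbb T=\mathbb R/\Z$, put $\|\varphi\|_{\mathcal A}=\sum_l|\widehat\varphi(l)|$. Suppose that $\varphi$ vanishes outside a set of measure at most $4/M$, that $|\varphi|\le A$, and that $\varphi$ is $AM$-Lipschitz. Treating $|l|\le M$ and $|l|>M$ separately, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Wiener}
 \|\varphi\|_{\mathcal A}\le\sqrt{3M}\,\|\varphi\|_2+\sqrt{2/M}\,\frac{\|\varphi'\|_2}{2\pi}\le4A.
\end{equation}
Let $U$ be the shift $(U\xi)(n)=\xi(n+1)$ on $\ell^\infty(\Z;H)$. The map $\varphi\mapsto\varphi(U)=\sum_l\widehat\varphi(l)U^l$ is multiplicative, and $\|\varphi(U)\|\le\|\varphi\|_{\mathcal A}$.

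Fix $x\in B_X$, and define $c\in\ell^\infty(\Z;H)$ by $c(n)=S^nx$ for $n\ge0$ and $c(n)=0$ for $n<0$. We call the pair $(j,a)$ \emph{active} if $\lambda_{j,a}>1/168$.

\begin{lemma}\label{lem:inactive}
Suppose that $(j,a)$ is not active, and let $M=2^j$. If $\|\varphi\|_{\mathcal A}<\infty$ and $\varphi(\theta)=0$ whenever $\dist(\theta,a/M)>1/M$, then
\[
 \|\varphi(U)c\|_\infty\le168\,\kappa\Delta\|\varphi\|_{\mathcal A}.
\]
\end{lemma}

\begin{proof}
Write $z=z_{j,a}$ and $W=W_{j,a}$, and put $d=M^{-1}\sum_{r\ge0}z^rU^rc$. Then $c=D(U)d$, where $D(\theta)=M(1-ze(\theta))$. Moreover, $d(n)=WS^nx$ for $n\ge0$, and $d(n)=z^{-n}Wx$ for $n<0$.

Define $(\mathcal K\xi)(n)=\sum_uWB_u\xi(n-u)$. This operator on $\ell^\infty(\Z;H)$ commutes with $U$ and has norm at most $1/168$. By \eqref{eq:renewal}, the sequence $\psi=d-\mathcal Kc$ equals $WE_nx$ for $n\ge0$ and $z^{-n}Wx$ for $n<0$. Hence $\|\psi\|_\infty\le\kappa\Delta$.

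Let $\chi(\theta)=\min\{1,(2-M\dist(\theta,a/M))_+\}$. On the support of $\chi$ we have $|D|\le1+4\pi$. Thus $\chi D$ is bounded by $14$ and is $21M$-Lipschitz, and \eqref{eq:Wiener} gives $\|\chi D\|_{\mathcal A}\le84$. Since $\chi\varphi=\varphi$, we have
\[
 \varphi(U)c=(\chi D)(U)\varphi(U)d=(\chi D)(U)\bigl(\mathcal K\varphi(U)c+\varphi(U)\psi\bigr).
\]
Consequently $\|\varphi(U)c\|_\infty\le\frac12\|\varphi(U)c\|_\infty+84\kappa\Delta\|\varphi\|_{\mathcal A}$. The left-hand side is finite, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
By Lemma~\ref{lem:few}, for each $j$ there are at most $m=168^2\cdot512\kappa^4\Delta^2$ active pairs $(j,a)$. The functions
\[
 h_{j,a}(\theta)=\bigl(1-2^j\dist(\theta,a2^{-j})\bigr)_+,\qquad a\in\Z/2^j\Z,
\]
form a partition of unity on $\mathbb T$. Let $\zeta_j$ be the sum of the $h_{j,a}$ over the active pairs $(j,a)$. Put $\eta_0=1$ and $\eta_j=\zeta_1\cdots\zeta_j$. The function $\zeta_j$ takes values in $[0,1]$ and is $2^j$-Lipschitz, so $\eta_j$ is $2^{j+1}$-Lipschitz. With $J=\lceil\log_2N\rceil$, telescoping gives
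\begin{equation}\label{eq:partition}
 1=\eta_J+\sum_{j=1}^J\ \sum_{a:\,(j,a)\text{ not active}}\eta_{j-1}h_{j,a}.
\end{equation}

For $j\ge2$, the term $\eta_{j-1}h_{j,a}$ vanishes unless $a$ is within distance $2$ of $2a'$ for some active pair $(j-1,a')$. Each inner sum therefore has at most $5m$ nonzero terms. Each of them has $\mathcal A$-norm at most $8$ by \eqref{eq:Wiener}, and Lemma~\ref{lem:inactive} applies to it.

For the remaining term, note that $|\widehat{\eta_J}(l)|\le\int\zeta_J\le m/N$ for every $l$. Since $\sum_n\|c(n)\|_H\le\kappa N$ by \eqref{eq:H}, we get $\|\eta_J(U)c\|_\infty\le m\kappa$. Hence \eqref{eq:partition} yields
\[
 \|c\|_\infty\le m\kappa+5mJ\cdot8\cdot168\,\kappa\Delta\le C\kappa^5\Delta^3\log N.
\]
Using \eqref{eq:renewal} once more, we conclude that
\[
 \|S^nx\|\le\Delta+\sum_{u\le n}\beta_u\|c(n-u)\|_{L^1(\nu)}\le C'\kappa^5\Delta^4\log N.
\]
It remains to insert the value of $\Delta$.
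\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N\ge3$ and put $S_0=(1-1/N)T$. By \eqref{eq:log} and summation by parts, $S_0$ satisfies \eqref{eq:H} with $\kappa=C\log N$, where $C$ depends only on $T$. If $T$ is absolutely Ces\`aro bounded, then $\kappa$ can be taken independent of $N$. Inequality \eqref{eq:H} is a bound for the norm of an operator $X\to\ell^1_M(X)$, so it also holds for $S_0^{**}$.

Choose an isometric embedding $\iota\colon X^{**}\to\ell^\infty(\Gamma)$ and an operator $P\colon\ell^\infty(\Gamma)\to X^{**}$ such that $P\iota$ is the identity. Put $S=\iota S_0^{**}P$. Then $S^n=\iota(S_0^{**})^nP$ for $n\ge1$. Hence $S$ satisfies \eqref{eq:H} with constant $1+\|P\|\kappa$, and
\[
 \|T^N\|\le4\|S_0^N\|\le4\|S^N\|.
\]
In the real case we complexify $S$, which at most doubles the constant. Both assertions now follow from Theorem~\ref{thm:quantitative}.
\end{proof}

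\section{Operators on \texorpdfstring{$c_0$}{c0}-sums of trees}\label{sec:trees}

In this section we prove Theorem~\ref{thm:example}. The building blocks are similar to diagonal isometries, and they act boundedly on a given vector for most choices of the phases, though not for all. This is the phenomenon behind random unconditional convergence; see \cite{LT16}. We iterate it along a tree, assigning a separate range of time scales to each level.

Let $d\ge1$ and $m\ge2$ be integers with
\begin{equation}\label{eq:dm}
 m\ge128\,d\log m.
\end{equation}
In particular, $m\ge2d+7$. Let $V$ be the set of words of length at most $d$ in the alphabet $\{0,\dots,m-1\}$, and write $|v|$ for the length of $v$. Thus $\#V\le2m^d$. Put $b=4^m$ and
\[
 \omega_{i,j}=2^jb^{-i}\quad(1\le i\le d,\ 0\le j<m),\qquad\theta_v=\sum_{i=1}^{|v|}\omega_{i,v_i}.
\]
For an array $\zeta=(\zeta_{i,j})$ of unimodular numbers, define a contraction on the complex space $\ell^\infty(V)$ by
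\[
 (P_\zeta x)_v=\frac1m\sum_{j<m}\zeta_{|v|+1,j}\,x_{vj}\quad(|v|<d),\qquad(P_\zeta x)_v=0\quad(|v|=d).
\]
Write $P$ for $P_\zeta$ when all $\zeta_{i,j}$ equal $1$. Let $(Dx)_v=e(\theta_v)x_v$, and set
\[
 T_{d,m}=(I-2P)^{-1}D(I-2P).
\]

\begin{proposition}\label{prop:block}
The operator $T_{d,m}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n\ge0$,
\[
 \frac{2^d}m\sum_{j<m}|e(n\omega_{d,j})-1|\le\|T_{d,m}^n\|\le6\cdot2^d.
\]
\item For $\|x\|\le1$ and $M\ge1$,
\[
 \frac1M\#\{0\le n<M:\|T_{d,m}^nx\|>7\}\le16e^{-m/128}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q_\zeta=(I-2P_\zeta)^{-1}(I-2P)$ and $\zeta_{i,j}(n)=e(n\omega_{i,j})$. Since $D^{-n}PD^n=P_{\zeta(n)}$, we have $T_{d,m}^n=D^nQ_{\zeta(n)}$. Since $P_\zeta^{d+1}=0$, we have $\|(I-2P_\zeta)^{-1}\|\le2^{d+1}$. This and the resolvent identity give
\begin{equation}\label{eq:Q}
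 \|Q_\zeta\|\le6\cdot2^d,\qquad\|Q_\zeta-Q_{\zeta'}\|\le24\cdot4^d\max_{i,j}|\zeta_{i,j}-\zeta'_{i,j}|.
\end{equation}
The vector $y=Q_\zeta x$ is determined by $y_v=x_v$ for $|v|=d$ and
\begin{equation}\label{eq:recursion}
 y_v=x_v+\frac2m\sum_{j<m}\bigl(\zeta_{|v|+1,j}\,y_{vj}-x_{vj}\bigr),\qquad|v|<d.
\end{equation}

(i) The upper bound is contained in \eqref{eq:Q}. If $x$ is supported on the words of length $d$, then \eqref{eq:recursion} gives
\[
 y_\emptyset=\Bigl(\frac2m\Bigr)^d\sum_{|v|=d}\zeta_{1,v_1}\cdots\zeta_{d-1,v_{d-1}}(\zeta_{d,v_d}-1)x_v.
\]
Choosing unimodular $x_v$ that make all terms nonnegative proves the lower bound.

(ii) Expand $n=\sum_{i\ge1}n_ib^{i-1}$ with $0\le n_i<b$, and put $\zeta'_{i,j}(n)=e(2^jn_i/b)$. Then $|\zeta_{i,j}(n)-\zeta'_{i,j}(n)|\le\pi2^{-m}$. By \eqref{eq:Q} and $m\ge2d+7$, we have $\|Q_{\zeta(n)}-Q_{\zeta'(n)}\|\le1$. It therefore suffices to count the times at which $y=Q_{\zeta'(n)}x$ has norm greater than $6$.

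Choose $k\ge0$ with $b^k\le M<b^{k+1}$. We can cover $[0,M)$ by at most $2M/b^k$ intervals $[rb^k,(r+1)b^k)$ with $0\le r<b$. Let $n$ be uniformly distributed on one of them. Then $n_1,\dots,n_k$ are independent and uniform, $n_{k+1}$ is constant, and all later digits vanish. By \eqref{eq:recursion}, $y_v=x_v$ for $|v|>k$, and $|y_v|\le5$ for $|v|=k$.

Now let $|v|=i-1<\min\{k,d\}$. The numbers $y_{vj}$ depend only on the digits $n_l$ with $l>i$, and we condition on these digits. The variable $e(2^jn_i/b)$ is a function of $n_i\bmod b/2^j$, and it has conditional mean zero given $n_i\bmod b/2^{j+1}$. Taken in decreasing order of $j$, these variables are thus martingale differences. If $|y_{vj}|\le6$ for all $j$, then Azuma's inequality, applied to the real and imaginary parts, gives
\[
 \Prob\Bigl(\Bigl|\sum_{j<m}e(2^jn_i/b)\,y_{vj}\Bigr|>\frac{3m}2\Bigr)\le4e^{-m/64}.
\]
Outside this event, \eqref{eq:recursion} shows that $|y_v|\le6$.

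If $\|y\|>6$, consider a longest word $v$ with $|y_v|>6$. The event above occurs at $v$. Hence, by \eqref{eq:dm},
\[
 \Prob(\|y\|>6)\le8m^de^{-m/64}\le8e^{-m/128}.
\]
Adding over the covering intervals proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For every sufficiently large integer $h$, put
\[
 d_h=\Bigl\lfloor\frac1{16}\sqrt{h/\log h}\Bigr\rfloor,\qquad m_h=\Bigl\lceil\frac h{2d_h}\Bigr\rceil.
\]
Then $128d_h\log h\le m_h\le h$, so \eqref{eq:dm} holds. Let $T$ be the direct sum of the operators $T_{d_h,m_h}$, acting on the $c_0$-sum or on the $\ell^\infty$-sum of the corresponding spaces. These sums are isometric to $c_0$ and $\ell^\infty$, respectively.

For $\|x\|\le1$, $M\ge1$ and $1\le s<\infty$, Proposition~\ref{prop:block} gives
\[
 \frac1M\sum_{n=0}^{M-1}\|T^nx\|^s\le7^s+\sum_h16e^{-m_h/128}\bigl(6\cdot2^{d_h}\bigr)^s.
\]
The series converges, because $d_h=o(m_h)$ and $m_h\ge\sqrt h$. Thus $T$ is bounded (take $M=2$) and $s$-absolutely Ces\`aro bounded.

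Given a large $n$, choose $h$ with $2^{h-2}\le n\le2^{h-1}$, and write $d=d_h$ and $m=m_h$. The integer $j=2md-h$ lies in $[0,2d)\subset[0,m)$, and $\omega_{d,j}=2^{-h}$. Hence $|e(n\omega_{d,j})-1|\ge1$, and Proposition~\ref{prop:block}(i) gives
\[
 \|T^n\|\ge2^{d_h}/h\ge\exp\Bigl(c\sqrt{\log n/\log\log n}\Bigr).
\]

As real spaces, complex $c_0$ and $\ell^\infty$ are isomorphic to real $c_0$ and $\ell^\infty$, so the real case follows. Finally, $C[0,1]$ contains a complemented copy of $c_0$, and $L^\infty[0,1]$ contains a complemented copy of $\ell^\infty$. We extend $T$ by zero on a complement.
\end{proof}

\section{Power growth under cotype assumptions}\label{sec:cotype}

Throughout this section $T$ is mean-L-stable, and $K$ and $C_0$ are the constants fixed in Section~\ref{sec:prelim}. The first proof is an elementary variant of Maurey's extrapolation method \cite{M74}.

\begin{proof}[Proof of Theorem~\ref{thm:cotype}\textup{(i)}]
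Fix $N\ge1$ and $x\in B_X$. Choose $f\in B_{X^*}$ with $f(T^Nx)=\|T^Nx\|$, and put $f_j=T^{*j}f$. The set
\[
 J_0=\{1\le j\le N:\|T^{N-j}x\|\le K\}
\]
has at least $N/2$ elements, and $\|f_j\|\ge\|T^Nx\|/K$ for $j\in J_0$. For $J\subset J_0$, let
\[
 w(J)=\sup_{y\in B_X}\sum_{j\in J}|f_j(y)|=\max_{|\theta_j|=1}\Bigl\|\sum_{j\in J}\theta_jf_j\Bigr\|.
\]
If $J_1,\dots,J_r$ are disjoint subsets of $J$, then the cotype inequality in $X^*$ gives
\begin{equation}\label{eq:disjoint}
 \sum_{i=1}^rw(J_i)^q\le C_q^q\,w(J)^q.
\end{equation}

Put $C_1=4C_0(4C_q)^q$. We claim that if $w(J)\le AN$, then there is $J'\subset J$ with
\[
 w(J')\le AN/2\quad\text{and}\quad\#(J\setminus J')\le C_1N/A.
\]
Call $I\subset J$ \emph{heavy} if $\#I\le4C_0N/A$ and $w(I)>AN/4$. By \eqref{eq:disjoint}, a maximal disjoint family of heavy sets has at most $(4C_q)^q$ members. Let $J'$ be the complement in $J$ of their union. For $y\in B_X$, the set $\{j\in J':|f_j(y)|>A/4\}$ has at most $4C_0N/A$ elements, by Proposition~\ref{prop:weak}. It is not heavy, by maximality. Therefore $\sum_{j\in J'}|f_j(y)|\le AN/4+AN/4$, which proves the claim.

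Start from $J_0$ and apply the claim with $A=2^k\cdot4C_1$, for $k$ decreasing from a sufficiently large value to $1$. At most $N/4$ indices are removed in total. We obtain a set $J$ with $\#J\ge N/4$ and $w(J)\le4C_1N$. Applying \eqref{eq:disjoint} to its singletons yields
\[
 (N/4)^{1/q}\,\|T^Nx\|/K\le4C_qC_1N.\qedhere
\]
\end{proof}

The next proof follows Arnold \cite[Section~5]{A26} in comparing triadic blocks at the end of an orbit, and it uses an averaging step like that in \cite[Theorem~2.3]{C20}.

\begin{proof}[Proof of Theorem~\ref{thm:cotype}\textup{(ii)} and \textup{(iii)}]
Fix $x\in B_X$. In case (iii) we may assume that $x\ge0$. For a finitely supported real sequence $(a_t)_{t\ge0}$, define
\[
 F(a)=\E\Bigl\|\sum_t\varepsilon_ta_tT^tx\Bigr\|\quad\text{in case (ii)},\qquad
 F(a)=\Bigl\|\Bigl(\sum_t|a_tT^tx|^p\Bigr)^{1/p}\Bigr\|\quad\text{in case (iii)}.
\]
This is a seminorm which increases with $|a|$. We write $F(E)=F(\mathbf1_E)$. There are $q<\infty$ and $C\ge1$, independent of $x$, with the following properties.
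\begin{enumerate}[label=(\alph*)]
\item For disjoint finite sets $E_i$, we have $\sum_iF(E_i)^q\le C^qF(\bigcup_iE_i)^q$.
\item For every finite set $E$ and every $M\ge1$, all but at most $M/8$ of the integers $1\le n\le M$ satisfy $F(E+n)\le CF(E)$.
\end{enumerate}
In case (ii), property (a) follows by applying cotype $q$ to the independent symmetric sums over the sets $E_i$. For (b), let $Y=\sum_{t\in E}\varepsilon_tT^tx$. Kahane's inequality and \eqref{eq:half} give
\[
 \frac1M\sum_{n=1}^MF(E+n)^{1/2}\le\frac{C'}M\sum_{n=1}^M\E\|T^nY\|^{1/2}\le2C'C_0^{1/2}F(E)^{1/2},
\]
and we apply Markov's inequality. In case (iii), property (a) follows from $q$-concavity, since $q\ge p$. For (b), put $y=(\sum_{t\in E}(T^tx)^p)^{1/p}$. Positivity gives $(\sum_{t\in E}(T^{n+t}x)^p)^{1/p}\le T^ny$, so $F(E+n)\le\|T^ny\|$. We then use $\Phi_T(K)\le1/20$.

Fix $N\ge2$, and let $k$ be the largest integer with $3^k\le N/2$. For $0\le i\le k$, put $I_i=(N-3^i,N]$. If $i<k$ and $3^i\le n\le2\cdot3^i$, then $(I_{i+1}\setminus I_i)+n$ contains $I_i$. Property (b) with $M=2\cdot3^i$ therefore gives $F(I_i)\le CF(I_{i+1}\setminus I_i)$. Let
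\[
 \Sigma_i=F(I_0)^q+\sum_{l<i}F(I_{l+1}\setminus I_l)^q.
\]
By (a), $\Sigma_i\le C^qF(I_i)^q\le C^{2q}(\Sigma_{i+1}-\Sigma_i)$. Since $\Sigma_0=\|T^Nx\|^q$, we obtain
\begin{equation}\label{eq:gain}
 (1+C^{-2q})^k\|T^Nx\|^q\le\Sigma_k\le C^qF(I_k)^q.
\end{equation}

It remains to estimate $F(I_k)$. Put
\[
 G=\{0\le t<N:\|T^tx\|\le K\},\qquad G'=\{1\le n\le N:F(G+n)\le CF(G)\}.
\]
Each of these sets omits at most $N/8$ points of its interval. Every $t\in I_k$ exceeds $N/2$, so it lies in $G+n$ for at least $N/4$ values of $n\in G'$. Thus $\mathbf1_{I_k}\le\frac4N\sum_{n\in G'}\mathbf1_{G+n}$, and $F(I_k)\le4CF(G)$. By type $p$ or by $p$-convexity, $F(G)=O(N^{1/p})$ uniformly in $x$. Since $3^k>N/6$, inequality \eqref{eq:gain} gives the result with $c_T=q^{-1}\log_3(1+C^{-2q})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
(i) Let $p<\infty$ and $r=\min\{p,2\}$. The space $L^p[0,1]$ has type $r$ and finite cotype, so Theorem~\ref{thm:cotype}(ii) gives the upper bound. It also contains a complemented copy of $\ell^r$. For each $0<\gamma<1/r$, the space $\ell^r$ carries an absolutely Ces\`aro bounded weighted shift with $\|T^n\|=(n+1)^\gamma$ \cite[Theorem~2.1]{BBMP20}. Extending it by zero gives the lower bound, as in \cite[Proposition~2.8]{C20}. The case $p=\infty$ follows from Theorem~\ref{thm:main}.

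(ii) The dual of a $C^*$-algebra has cotype $2$ \cite{TJ74}, so Theorem~\ref{thm:cotype}(i) applies. The block diagonal compact operators whose $j$th block is a $2^j\times2^j$ matrix supported on its first column form a complemented copy of $X_2$. Extending by zero the operator $T_2$ of \cite[Theorem~1.4]{LL26} gives growth of order $\sqrt n$. Finally, commutative $C^*$-algebras are $\Linf$-spaces, and Theorem~\ref{thm:main} applies to them.
\end{proof}

\end{document}
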